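\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}

\title[Triple products and disjoint data]{Rigidity of triple products of solutions and the semilinear Calder\'on problem with disjoint data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uniqueness fails in the linear Calder\'on problem when the Dirichlet and Neumann data are taken on disjoint parts of the boundary. We prove that a nonlinear term restores it. Consider $-\Delta_gu+Vu+N(x,u)=0$ on a compact manifold of dimension at least three, with $N$ holomorphic in $u$. The Dirichlet-to-Neumann map for small data, between two arbitrary disjoint open sets, determines the manifold, $g$, $V$ and $N$ up to the natural gauge in two situations. In the first, $N$ does not vanish to infinite order on the input set. In the second, $N$ is of power type, with a nonnegative coefficient supported on an unknown smooth interior domain, which may be arbitrarily small. Both include quadratic nonlinearities. We also obtain a result for a semilinear biharmonic equation. The proofs use a version, for two different manifolds, of the density theorems for products of three solutions.
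\end{abstract}

\maketitle

\section{Introduction and the main results}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge3$, with nonempty boundary and interior $M^\circ$. Let $L=-\Delta_g+V$, where $V$ is smooth and real and $0$ is not a Dirichlet eigenvalue. Fix disjoint nonempty open sets $\Sigma,\Xi\subset\p M$. For real $f\in C_c^\infty(\Sigma)$ and $h\in C_c^\infty(\Xi)$, denote by $u_f$ and $v_h$ the solutions of $Lu=0$ with boundary values $f$ and $h$.

A density theorem for products of three solutions says that the numbers
\[
\int_M\mu\,u_{f_1}u_{f_2}u_{f_3}\,dV
\]
determine the function $\mu$, when $M$ and $L$ are known. Agrawal, Bhattacharyya and Kumar \cite{ABK} proved theorems of this kind for biharmonic functions and tensor fields. We show that the same numbers also determine $M$ and $L$.

Throughout, we compare two operators $L_j$ on $n$-dimensional manifolds $M_j$, $j=1,2$. The sets $\Sigma$ and $\Xi$ are regarded as subsets of both boundaries by means of fixed diffeomorphisms, and the solutions are written $u^j_f$, $v^j_h$. A \emph{gauge} between $L_1$ and $L_2$ is a triple $(\Phi,c,\lambda)$, consisting of a diffeomorphism $\Phi:M_1\to M_2$, a positive function $c\in C^\infty(M_1)$ and a constant $\lambda>0$, such that
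\begin{equation}\label{gauge}
\Phi^*\big((L_2w)\,dV_2\big)=\lambda c\,L_1(c\,\Phi^*w)\,dV_1\qquad\text{for all }w\in C^\infty(M_2).
\end{equation}
Given $L_1$ and the triple, this formula defines an operator $L_2$ of the above form, with $\Phi^*g_2=(\lambda c^2)^{2/(n-2)}g_1$. Gauges can be composed and inverted. We say that a gauge \emph{fixes} an open set $\Gamma$ common to both boundaries if $\Phi=\id$ and $c=1$ on $\Gamma$.

\begin{theorem}\label{T1}
Let $\mu_j\in L^\infty(M_j)$ be real. Assume that some point of $\Sigma$ has neighborhoods $O_j\subset M_j$ such that $\mu_j$ is continuous and has no zeros in $O_j\cap M_j^\circ$. If
\[
\int_{M_1}\mu_1u^1_{f_1}u^1_{f_2}u^1_{f_3}\,dV_1=\int_{M_2}\mu_2u^2_{f_1}u^2_{f_2}u^2_{f_3}\,dV_2\qquad\text{for all }f_1,f_2,f_3\in C_c^\infty(\Sigma),
\]
then there is a gauge between $L_1$ and $L_2$ which fixes $\Sigma$, and $\Phi^*(\mu_2dV_2)=c^3\mu_1dV_1$.
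\end{theorem}

The weights in Theorem \ref{T1} may tend to zero arbitrarily fast at the boundary. The next result concerns weights supported away from it. By an \emph{inclusion} we mean a pair $(K,\mu)$ with the following properties. The set $K\subset M^\circ$ is a nonempty compact connected domain with smooth boundary, and $M\setminus K$ is connected. The function $\mu\in C(K)$ is nonnegative, and it is positive at all interior points of $K$ sufficiently close to $\p K$. We call $L$ \emph{positive} if its first Dirichlet eigenvalue is positive, as happens when $V\ge0$.

\begin{theorem}\label{T2}
Let $L_j$ be positive and let $(K_j,\mu_j)$ be inclusions in $M_j$. Here $V_j$ need only be smooth on $K_j$ and on the closure of $M_j\setminus K_j$ separately. If
\[
\int_{K_1}\mu_1u^1_{f_1}u^1_{f_2}v^1_h\,dV_1=\int_{K_2}\mu_2u^2_{f_1}u^2_{f_2}v^2_h\,dV_2
\]
for all $f_1,f_2\in C_c^\infty(\Sigma)$ and $h\in C_c^\infty(\Xi)$, then there are a gauge $(\Phi,c,\lambda)$ between the restrictions of $L_j$ to $K_j$ and a constant $\tau>0$ such that
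\[
u^1_f=c\,\Phi^*u^2_f,\qquad v^1_h=\tau c\,\Phi^*v^2_h\qquad\text{on }K_1,\text{ for all }f,h.
\]
\end{theorem}

\subsection{An application to inverse problems}
Consider the boundary value problem
\begin{equation}\label{eq}
-\Delta_gU+VU+N(x,U)=0\ \text{ in }M,\qquad U|_{\p M}=f\in C_c^\infty(\Sigma),
\end{equation}
where $N(x,z)=O(z^2)$ is real for real $z$. For small $f$ there is a unique small solution. Since the metric is unknown, we record the Neumann data as a density, and define the Dirichlet-to-Neumann map (DN map) with disjoint data by
\[
\Nc(f)=\p_\nu U\,dS\,|_\Xi .
\]
We treat two classes of nonlinearities.

\begin{itemize}
\item[(A)] The maps $z\mapsto N_j(\cdot,z)$ are holomorphic near $0$ with values in $C^\infty(M_j)$, and some Taylor coefficient $\p_z^kN_1(\cdot,0)$ does not vanish to infinite order at some point of $\Sigma$.
\item[(B)] Each $L_j$ is positive, and there is an inclusion $(K_j,q_j)$ with $q_j\in C^\infty(K_j)$ such that $N_j=0$ outside $K_j$ and
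\[
N_j(x,z)=q_j(x)z^{k_j}\big(1+z\,b_j(x,z)\big)\quad\text{on }K_j.
\]
Here $k_j\ge2$ is an integer and $z\mapsto b_j(\cdot,z)$ is holomorphic near $0$ with values in $C^\infty(K_j)$.
\end{itemize}
Class (A) contains every nonzero holomorphic nonlinearity that is independent of $x$, and it involves no sign condition. In (B) the nonlinearity may be smooth on $M_j$, or it may jump across $\p K_j$.

\begin{theorem}\label{main}
Assume \textup{(A)} or \textup{(B)}. Then $\Nc_1(f)=\Nc_2(f)$ for all small $f\in C_c^\infty(\Sigma)$ if and only if there is a gauge $(\Phi,c,\lambda)$ between $L_1$ and $L_2$ such that
\begin{equation}\label{bc}
\Phi=\id\ \text{ on }\Sigma\cup\Xi,\qquad c=1\ \text{ on }\Sigma,\qquad\lambda c=1\ \text{ on }\Xi,
\end{equation}
and, for small $z$,
\begin{equation}\label{Ngauge}
\Phi^*\big(N_2(\cdot,z)\,dV_2\big)=\lambda c\,N_1(\cdot,cz)\,dV_1 .
\end{equation}
\end{theorem}

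\begin{remark}
The conclusion is false for $N_1=N_2=0$, by work of Daud\'e, Kamran and Nicoleau \cite{DKN1,DKN2}. A simple example is a product $[0,1]\times Z$ with $Z$ closed, with the two ends as $\Sigma$ and $\Xi$, and with the potentials $V(t)\geq0$ and $V(1-t)$. Separation of variables and constancy of the Wronskian show that the maps $\Nc$ coincide. If $V(0)\ne V(1)$, no gauge fixes $\Sigma$, because the symbols of the two linear DN maps on $\Sigma$ first differ in order $-1$; compare \eqref{neumann} below.
\end{remark}

\begin{remark}
The gauge often reduces to an isometry. For $\Delta_gU=U^k$ with an integer $k\ge2$, identity \eqref{Ngauge} reads $(\lambda c^2)^{n/(n-2)}=\lambda c^{k+1}$. Evaluation on $\Sigma$ gives $\lambda=1$. Hence $\Nc$ determines $(M,g)$ up to isometry whenever $k\neq(n+2)/(n-2)$.
\end{remark}

Theorem \ref{T1} also applies to the biharmonic problem with Navier conditions,
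\begin{equation}\label{bih}
\Delta_g^2U+N(x,U)=0\ \text{ in }M,\qquad(U,-\Delta_gU)|_{\p M}=(f,f')\in C_c^\infty(\Sigma)^2 .
\end{equation}

\begin{theorem}\label{Tbih}
Let $N_j(x,z)=q_j(x)z^k+O(z^{k+1})$, $k\ge3$, be real for real $z$ and holomorphic near $0$ with values in $C^\infty(M_j)$. Assume that $q_1$ and $q_2$ have no interior zeros near some point of $\Sigma$. If the densities $\p_\nu U\,dS$ and $\p_\nu\Delta_gU\,dS$ on $\Xi$ are the same for the two problems \eqref{bih} for all small $(f,f')$, then there is an isometry $\Phi:M_1\to M_2$ with $\Phi=\id$ on $\Sigma\cup\Xi$ and $N_2(\Phi(x),z)=N_1(x,z)$.
\end{theorem}

The use of nonlinear interactions in inverse problems goes back to \cite{KLU}, and for elliptic equations to \cite{FO,LLLS}. Combined with the density theorem of \cite{DKSU}, it gave the partial data results \cite{KU,LLLS2} and the recovery of a nonlinear coefficient from measurements at one point \cite{ST}. In these partial data results the linear operator is known. The same is true in \cite{ABK}, where the input and output sets are also required to intersect. Closest to case (A) is the work of Fu, Li, Liu and Zhang \cite{FLLZ}. They determine a potential and a nonlinearity in a biharmonic equation on a Euclidean domain from measurements at one point, by linearizing at nonzero data and recovering a linear DN map. We follow that general plan.

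The linear problem with input and output on the \emph{same} open set was recently solved on smooth manifolds, for the metric in \cite{OA} and with lower order terms by C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU}; see \cite{Lin} for quasilinear equations. We use two theorems of \cite{CFKU} in an essential way. For disjoint sets, besides the counterexamples mentioned above, there is a uniqueness theorem in the plane under a condition on the arrangement of the sets \cite{IUY}.

\subsection*{Novelty of the article}
A holomorphic nonlinearity has usually served to treat elliptic problems whose linear counterparts were open. Here it gives uniqueness where the linear statement is false, and the manifold and the whole linear operator are among the unknowns. In case (B) the equation is linear near the entire boundary, so boundary determination gives no access to the nonlinear term. The main new tool is Lemma \ref{local}, which localizes solutions on two unrelated manifolds at once, with exponentially small tails.

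We do not treat every nonzero nonlinearity. For example, one that vanishes near $\Sigma$ and changes sign, or has irregular support, is not covered. Nor do we address unknown linear perturbations of the clamped biharmonic problem in \cite{ABK}.

\subsection*{Outline of the article}
Section \ref{S2} constructs the localized solutions and states the linear results that we use. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}, and Theorems \ref{main} and \ref{Tbih} in Section \ref{S4}.

\section{Preliminaries}\label{S2}

We write $G$ for the inverse of $L$ with zero Dirichlet condition, and $\Lambda f=\p_\nu u_f\,dS$ for the linear DN map. The operator $\Lambda$ is a symmetric classical pseudodifferential operator with principal symbol $|\xi|_g\,dS$. For a gauge and $u=c\,\Phi^*w$, the formula for $\Phi^*g_2$ gives
\begin{equation}\label{neumann}
\Phi^*(\p_\nu w\,dS_2)=\lambda(c\,\p_\nu u-u\,\p_\nu c)\,dS_1 .
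\end{equation}
We use unique continuation from open sets and from Cauchy data without further comment. We also use that a nontrivial solution vanishes only on a set of measure zero.

\subsection{Well-posedness}
Fix $p>n$. The implicit function theorem in $W^{2,p}(M)$ shows that \eqref{eq} has a unique small solution for small $f$, and that it depends analytically on $f$; compare \cite{LLLS}. The solution is smooth wherever the coefficients are, up to the boundary. The same argument in $W^{4,p}(M)$ applies to \eqref{bih}.

\subsection{Solutions localized at a boundary point}
Fix $x\in\Sigma$ and coordinates $x'$ on $\Sigma$ centered at $x$. Let $(x',t)$ be the corresponding boundary normal coordinates on $M_j$, and put $B^j_r=\{|x'|^2+t^2<r^2\}\subset M_j$.

\begin{lemma}\label{local}
For every small $\rho>0$ there is a sequence $a_l\in C_c^\infty(\{|x'|<\rho\})$ with the following property. For $j=1,2$ and every bounded function $w$ that is continuous and positive on $\overline{B^j_{2\rho}}\cap M_j^\circ$,
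\[
\int_{M_j\setminus B^j_{2\rho}}(u^j_{a_l})^2\,dV_j=o\Big(\int_{B^j_{2\rho}}w\,(u^j_{a_l})^2\,dV_j\Big)\qquad\text{as }l\to\infty .
\]
\end{lemma}

The first step of the proof adapts the dimension estimates for harmonic functions of polynomial growth \cite{CM,Li}. The second is a frequency function argument as in \cite{GL}.

\begin{proof}
\textbf{Step 1: The tails.} Let $E_l$ be spanned by translates of a bump function $\chi(lx')$ with disjoint supports in $\{|x'|<\rho\}$. We can arrange that $d=\dim E_l\ge c_\rho l^{n-1}$. On $E_l$ we have $\|a\|_{H^1}\le Cl\|a\|_{L^2}$. For $\rho\le r\le2\rho$ consider the positive definite quadratic forms
\[
I_r(a)=\sum_{j=1,2}\int_{M_j\setminus B_r^j}(u_a^j)^2\,dV_j,\qquad a\in E_l .
\]
The function $u^j_a$ vanishes on $\p M_j\setminus B^j_r$. Local elliptic estimates, in the interior and at the boundary, therefore give
\[
u^j_a(y)^2\le C\operatorname{dist}(y,B^j_r)^{-n}I_r(a).
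\]
This bounds the norm of evaluation at $y$. So if $e_1,\dots,e_d$ is an $I_r$-orthonormal basis, then $\sum_iu^j_{e_i}(y)^2\le C\operatorname{dist}(y,B^j_r)^{-n}$. Integration over $M_j\setminus B^j_{r+\sigma}$ yields
\[
\operatorname{tr}_{I_r}I_{r+\sigma}\le C_\rho\,\sigma^{1-n}.
\]
Take $\sigma=\rho/k$ with $k=\lfloor c'_\rho l\rfloor$, where $c'_\rho>0$ is so small that the right side is at most $d/2$. The inequality of arithmetic and geometric means gives $\det_{I_r}I_{r+\sigma}\le2^{-d}$. Multiplying $k$ such inequalities, we obtain $\det_{I_\rho}I_{2\rho}\le2^{-dk}$. Thus the smallest eigenvalue of $I_{2\rho}$ relative to $I_\rho$ is at most $2^{-k}$. Since $I_\rho(a)\le C\|a\|_{L^2}^2$, there is $a_l\in E_l$ with
\begin{equation}\label{tail}
\|a_l\|_{L^2}=1,\qquad I_{2\rho}(a_l)\le Ce^{-\gamma l},
\end{equation}
where $\gamma>0$ depends on $\rho$ but not on $l$.

\textbf{Step 2: A lower bound.} Let $u=u^j_{a_l}$. For small $t$, let $M_t$ be the set of points at distance at least $t$ from $\p M_j$, and put
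\[
H(t)=\int_{\p M_t}u^2,\qquad D(t)=-\int_{\p M_t}u\,\p_tu=\int_{M_t}\big(|\nabla u|^2+Vu^2\big).
\]
The Dirichlet problem on $M_t$ is well posed uniformly for small $t$, so $\|u\|^2_{L^2(M_t)}\le CH$. Hence, for a large constant $C_0$, the function $\widetilde D=D+C_0H$ is comparable to $\|u\|^2_{H^1(M_t)}+H$. Rellich's identity, with a smooth vector field equal to $\p_t$ near the boundary, gives $\int_{\p M_t}(|\nabla u|^2-2(\p_tu)^2)=O(\widetilde D)$. Consequently
\[
H'=-2D+O(H),\qquad\widetilde D'=-2\int_{\p M_t}(\p_tu)^2+O(\widetilde D)\le-\frac{2D^2}{H}+C\widetilde D .
\]
It follows that $(\widetilde D/H)'\le C\widetilde D/H$. At $t=0$ we have $\widetilde D/H\le Cl$, because $\|a_l\|_{H^1}\le Cl$. Therefore $H'\ge-ClH$ on a fixed interval, and
\begin{equation}\label{lower}
\int_{\{\delta<t<2\delta\}}u^2\,dV_j\ge C_1^{-1}\delta e^{-C_1\delta l}
\end{equation}
for all small $\delta$, with $C_1$ independent of $\delta$ and $l$.

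Fix $\delta<\rho/2$ with $C_1\delta<\gamma/2$. By \eqref{tail}, for large $l$ at least half of the integral in \eqref{lower} comes from $B^j_{2\rho}$. The function $w$ has a positive lower bound on $\overline{B^j_{2\rho}}\cap\{\delta\le t\le2\delta\}$. Comparing \eqref{tail} with \eqref{lower} proves the lemma.
\end{proof}

For coefficients that vanish to finite order we use the oscillating data of Kohn and Vogelius \cite{KV}. Here we work on one manifold, and $t$ may be any constant positive multiple of the distance to the boundary. Let $P_0$, $G_0$ and $dV_0$ be the Poisson operator, Green operator and volume of the half-space $\{t>0\}$ with the metric frozen at $x$.

\begin{lemma}\label{scaling}
Let $\pi,\pi'\in C^\infty(M)$ vanish at $x$ to orders at least $e,e'$, and let $\pi_0,\pi_0'$ be their Taylor terms of those degrees. Let $\varphi,\psi\in\Delta_{x'}^JC_c^\infty(\R^{n-1})$ with $2J>n+\max(e,e')$. Denote by $u_\ve,u'_\ve$ the solutions with boundary values $\varphi(x'/\ve)$ and $\psi(x'/\ve)$. Then, as $\ve\to0$,
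\begin{align*}
\ve^{-n-e}\int_M\pi\,u_\ve u'_\ve\,dV&\to\int\pi_0\,P_0\varphi\,P_0\psi\,dV_0,\\
\ve^{-n-e-e'-2}\int_M\pi\,u_\ve\,G(\pi'u'_\ve)\,dV&\to\int\pi_0\,P_0\varphi\;G_0(\pi_0'P_0\psi)\,dV_0 .
\end{align*}
\end{lemma}

\begin{proof}
The Green kernel is $O(\operatorname{dist}^{2-n})$. The derivatives of order $i$ of the Poisson kernel in its boundary variable are $O(\operatorname{dist}^{1-n-i})$. Integrating by parts $2J$ times, and using the uniform bound for the Dirichlet problem, we get
\[
|u_\ve(y)|+|u'_\ve(y)|\le C\big(1+\operatorname{dist}(y,x)/\ve\big)^{-2J}.
\]
Hence $|G(\pi'u'_\ve)(y)|\le C\ve^{e'+2}(1+\operatorname{dist}(y,x)/\ve)^{2-n}$. Now dilate by $1/\ve$. By elliptic estimates and uniqueness of bounded solutions in the half-space, the functions $u_\ve$, $u'_\ve$ and $\ve^{-e'-2}G(\pi'u'_\ve)$ converge locally uniformly to $P_0\varphi$, $P_0\psi$ and $G_0(\pi'_0P_0\psi)$. Dominated convergence gives both limits.
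\end{proof}

\subsection{Some existing results for the linear equation}
The next lemma is a standard form of Runge approximation.

\begin{lemma}\label{runge}
Let $\Gamma,\Gamma'\subset\p M$ be disjoint, nonempty and open. The densities $\Lambda f|_{\Gamma'}$, $f\in C_c^\infty(\Gamma)$, are dense among the smooth densities on $\Gamma'$. In particular, their jet of any finite order at a point of $\Gamma'$ can be prescribed.
\end{lemma}

\begin{proof}
Suppose that a distribution with compact support in $\Gamma'$ annihilates them. The solution having this distribution as boundary value has zero Cauchy data on $\Gamma$. So the solution vanishes, and with it the distribution.
\end{proof}

The following statements are \cite[Theorems 1.1 and 1.5]{CFKU} with zero magnetic potentials.

\begin{theorem}[C\^arstea, Feizmohammadi, Krupchyk, Uhlmann]\label{cfku}
Let $n\ge3$ and let $\Gamma$ be a nonempty open subset of the boundary.
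\begin{itemize}
\item[(i)] If $\Gamma$ is common to $\p M_1$ and $\p M_2$, and $\Lambda_1f=\Lambda_2f$ on $\Gamma$ for all $f\in C_c^\infty(\Gamma)$, then there is a gauge $(\Phi,c,1)$ between $L_1$ and $L_2$ which fixes $\Gamma$.
\item[(ii)] The products $u_fu_{f'}$ with $f,f'\in C_c^\infty(\Gamma)$ span a dense subspace of $L^2(M)$.
\end{itemize}
\end{theorem}

\section{Proofs of the rigidity theorems}\label{S3}

\subsection{Reduction to a pointwise relation}
We say that $\Lambda_1$ and $\Lambda_2$ are \emph{proportional at} $x\in\Sigma$ if the two functionals $f\mapsto\Lambda_jf(x)$ on $C_c^\infty(\Sigma\setminus\{x\})$ are linearly dependent. By \eqref{neumann}, this holds at every point of $\Sigma$ if some gauge fixes $\Sigma$. We need a converse.

\begin{lemma}\label{criterion}
\textup{(a)} Let $\lambda>0$ and let $\beta$ be a smooth density on $\p M_1$. If $\Lambda_2f=\lambda\Lambda_1f+f\beta$ on $\Gamma$ for all $f\in C_c^\infty(\Gamma)$, then there is a gauge $(\Phi,c,\lambda)$ fixing $\Gamma$, and $\beta=-\lambda\,\p_\nu c\,dS_1$ on $\Gamma$.

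\textup{(b)} If $\Lambda_1$ and $\Lambda_2$ are proportional at all points of a nonempty open subset of $\Sigma$, then some gauge fixes a nonempty open set $\Gamma\subset\Sigma$.
\end{lemma}

\begin{proof}
(a) Choose a smooth $c_0>0$ with $c_0=1$ and $-\lambda\,\p_\nu c_0\,dS_1=\beta$ on $\p M_1$. By \eqref{neumann}, the transform of $L_1$ under $(\id,c_0,\lambda)$ has the same DN map on $\Gamma$ as $L_2$. Apply Theorem \ref{cfku}(i) and compose the two gauges. The formula for $\beta$ follows from \eqref{neumann}.

(b) In coordinates, the kernel $k_j(x,y)$ of $\Lambda_j$ is smooth and symmetric off the diagonal. Its leading singularity is a negative multiple of $\operatorname{dist}(x,y)^{-n}$. So both kernels are negative for distinct $x,y$ in a small ball $\Gamma'$ on which the hypothesis holds. There the quotient $k_2/k_1$ is independent of $y$ and symmetric, hence equal to a constant $\lambda>0$.

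The kernel of $\Lambda_2-\lambda\Lambda_1$ on $\Gamma'$ is thus supported on the diagonal, and this operator is a differential operator of order at most one. Its symbol of order one is even in $\xi$, so it vanishes. The operator is therefore multiplication by a smooth density, and (a) applies on any $\Gamma\Subset\Gamma'$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We may assume that $\mu_j$ has constant sign in $O_j\cap M_j^\circ$. Fix $x\in\Sigma\cap O_1\cap O_2$. For small $\rho$, take $a_l$ from Lemma \ref{local} and put
\[
m_j=\int_{B^j_{2\rho}}\mu_j\,t\,(u^j_{a_l})^2\,dV_j\ne0 .
\]
Let $f\in C_c^\infty(\Sigma\setminus\{x\})$ and $n_j(f)=\p_tu^j_f(x)$. If $\rho$ is small, then $u^j_f=t\,(n_j(f)+O(\rho))$ on $B^j_{2\rho}$. Use the hypothesis with the data $a_l,a_l,f$. Lemma \ref{local} with $w=|\mu_j|t$ shows that the integral outside $B^j_{2\rho}$ is $o(m_j)$. Hence, as $l\to\infty$,
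\[
m_1\big(n_1(f)+O(\rho)+o(1)\big)=m_2\big(n_2(f)+O(\rho)+o(1)\big).
\]
The vector $(m_1,m_2)$ does not depend on $f$. Normalize it to unit length, and let first $l\to\infty$ and then $\rho\to0$ along subsequences. This gives a nontrivial linear relation between $n_1$ and $n_2$. By Lemma \ref{criterion}(b), some gauge fixes a nonempty open set $\Gamma\subset\Sigma$.

Put $\widetilde u_f=c\,\Phi^*u^2_f$ and $\widetilde\mu\,dV_1=c^{-3}\Phi^*(\mu_2dV_2)$. Then $L_1\widetilde u_f=0$, and $\widetilde u_f=u^1_f$ for $f\in C_c^\infty(\Gamma)$. Taking all three data in $C_c^\infty(\Gamma)$, we obtain $\widetilde\mu=\mu_1$ from Theorem \ref{cfku}(ii). Taking only two of them there, we obtain $\mu_1(\widetilde u_f-u^1_f)=0$ for all $f\in C_c^\infty(\Sigma)$. Thus $\widetilde u_f=u^1_f$ on an open set, and hence on $M_1$. On the boundary this says that $f=c\,f\circ\Phi$ for all $f\in C_c^\infty(\Sigma)$, so the gauge fixes $\Sigma$.\qed

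\subsection{Proof of Theorem \ref{T2}}\label{S33}
We first introduce notation, omitting the index $j$. Let $S=\p K$ and $E=M\setminus K^\circ$. For $a\in C(S)$, let $Pa$ be the solution in $K$ with boundary value $a$. Since $L$ is positive, $a\mapsto Pa(y)$ is integration against a positive measure with full support in $S$, for each $y\in K^\circ$.

Let $\Lambda^i$ and $\Lambda^e$ be the DN maps on $S$ of $K$ and of $E$, each with its outward normal, and the second with zero data on $\p M$. Their sum is elliptic, symmetric and positive definite. Denote its inverse by $\Sc$. Green's formula gives, for bounded $F$ supported in $K$ and every smooth density $\psi$ on $S$,
\begin{equation}\label{layer}
\int_S(GF)\,\psi=\int_KF\,P(\Sc\psi)\,dV .
\end{equation}
The trace of $u_f$ on $S$ equals $-\Sc(\p_\nu e_f\,dS)$, where $e_f$ is the solution in $E$ with values $f$ on $\p M$ and $0$ on $S$. By Lemma \ref{runge} on $E$, these traces are dense in $C^\infty(S)$. The same holds for the traces of $v_h$. Each trace determines $f$, respectively $h$.

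Apply Lemma \ref{local} with both manifolds equal to $K$ and with $w=\mu$, and let $\rho\to0$. For every $x\in S$ we obtain a sequence $a_l$ such that
\begin{equation}\label{delta}
\mu\,(Pa_l)^2\,dV\to\delta_x\qquad\text{weakly as measures on }K.
\end{equation}
By approximation, the $a_l$ may be taken in any dense subspace of $C(S)$.

\textbf{Step 1: The boundaries of the inclusions.} If $v^1_h\ge0$ on $S_1$, then $v^1_h\ge0$ on $K_1$. The hypothesis then gives $\int\mu_2v^2_h(u^2_f)^2dV_2\ge0$ for all $f$, and \eqref{delta} gives $v^2_h\ge0$ on $S_2$. The converse holds by symmetry. Fix a nonzero $h_0\ge0$. The correspondence
\[
v^1_h/v^1_{h_0}\big|_{S_1}\longmapsto v^2_h/v^2_{h_0}\big|_{S_2}
\]
preserves constants and order in both directions. It therefore extends to a unital linear isometry of $C(S_1)$ onto $C(S_2)$. By the Banach--Stone theorem it is induced by a homeomorphism. These smooth quotients contain local coordinates at each point of either hypersurface, so the homeomorphism is a diffeomorphism; compare \cite{LLS}. We use it to write $S_1=S_2=S$. Then $v^1_h=\theta v^2_h$ on $S$, where $\theta>0$ is smooth and independent of $h$.

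\textbf{Step 2: The solutions generated on $\Sigma$.} In this step put $Qa=P_2(a/\theta)$, and define symmetric trilinear forms on $C(S)$ by
\[
\omega_1(a,b,d)=\int_{K_1}\mu_1\,P_1a\,P_1b\,P_1d\,dV_1,\qquad\omega_2(a,b,d)=\int_{K_2}\mu_2\,Qa\,Qb\,Qd\,dV_2 .
\]
Let $\Dc$ be the space of traces $u^1_f|_S$, and define $T(u^1_f|_S)=\theta u^2_f|_S$. The hypothesis says that $\omega_1(a,b,d)=\omega_2(Ta,b,Td)$ for $a,d\in\Dc$ and $b\in C(S)$. Since $\omega_1$ is symmetric and $T\Dc$ is dense,
\begin{equation}\label{center}
\omega_2(Ta,b,d)=\omega_2(a,Tb,d)\qquad\text{for }a,b\in\Dc,\ d\in C(S).
\end{equation}
This is the relation that defines the center of a cubic form \cite{Ha}. We show that it forces $T$ to be a scalar.

Let $a_0\in\Dc$ come from a nonzero $f\ge0$, so that $a_0$ and $Ta_0$ are positive. Put $\tau=Q(Ta_0)/Qa_0\in C(K_2)$. With $b=a_0$, identity \eqref{center} says that $Q(Ta)$ is the orthogonal projection of $\tau\,Qa$ onto the closure of the range of $Q$ in $L^2(\mu_2\,Qa_0\,dV_2)$. Choose $a_l\in\Dc$ with $\mu_2(Qa_l)^2dV_2\to\delta_x$. In the norm of this space,
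\[
\|Q(Ta_l)-\tau(x)Qa_l\|\le\|(\tau-\tau(x))Qa_l\|\to0 .
\]
Taking $a=d=a_l$ in \eqref{center} and passing to the limit gives $Tb(x)=\tau(x)b(x)$. Thus $T$ is multiplication by $\tau|_S$, and \eqref{center} extends to all $a,b\in C(S)$. Now take $a=\tau a_0$ and $b=d=a_0$. This gives
\[
\int_{K_2}\mu_2\,Qa_0\,\Big(Q(\tau^2a_0)\,Qa_0-\big(Q(\tau a_0)\big)^2\Big)\,dV_2=0 .
\]
By the Cauchy--Schwarz inequality, the expression in parentheses is positive throughout $K_2^\circ$ unless $\tau|_S$ is constant. So $\tau$ is a positive constant.

\textbf{Step 3: The interiors.} Extend $c_0=\theta/\tau$ to a smooth positive function on $K_2$. On $S$ we have $u^1_f=c_0u^2_f$ and $v^1_h=\tau c_0v^2_h$. Change $L_2$ on $K_2$ by a gauge which multiplies its solutions by $c_0$. Since the traces are dense, the hypothesis of Theorem \ref{T1} now holds on the manifolds $K_1$ and $K_2$, with $S$ in place of $\Sigma$ and with the weights $\mu_1$ and a smooth positive multiple of $\mu_2$. That theorem gives a gauge fixing $S$. Composing the two gauges, we obtain a gauge $(\Phi,c,\lambda)$ between the original operators with $\Phi=\id$ and $c=c_0$ on $S$. The asserted identities hold on $S$, and hence on $K_1$ by uniqueness for the Dirichlet problem.\qed

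\section{Application to inverse problems}\label{S4}

Suppose that a gauge satisfies \eqref{bc} and \eqref{Ngauge}. Then $U\mapsto c\,\Phi^*U$ maps small solutions of the second problem \eqref{eq} to small solutions of the first with the same boundary values. By \eqref{neumann} it preserves the Neumann data on $\Xi$. This proves sufficiency in Theorem \ref{main}. From now until the end of Subsection \ref{S44} we assume that $\Nc_1=\Nc_2$ near zero.

\subsection{Multi-linearization}
Fix a nonzero $f_0\ge0$ in $C_c^\infty(\Sigma)$. For small $s\ge0$, let $U_j$ solve \eqref{eq} with boundary value $sf_0$, and put
\[
L_j^s=L_j+\p_zN_j(\cdot,U_j),\qquad\mu_j=\p_z^2N_j(\cdot,U_j),\qquad r_j=\p_z^3N_j(\cdot,U_j).
\]
Until the end of Subsection \ref{S43}, the symbols $u^j_f$, $v^j_h$, $G_j$ and $\Lambda_j$ refer to $L^s_j$. Differentiate $\int_\Xi h\,\Nc_j$ at $sf_0$ in the directions $f_1,f_2,f_3\in C_c^\infty(\Sigma)$, and write $u_i=u^j_{f_i}$ and $v=v^j_h$. Green's formula shows that the following quantities are independent of $j$:
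\begin{gather}
\Lambda_jf_1|_\Xi\quad\text{and}\quad\Lambda_jh|_\Sigma,\label{first}\\
\int\mu_j\,v\,u_1u_2\,dV_j,\label{second}\\
\int(r_jvu_3-\mu_jy_j)\,u_1u_2\,dV_j-\int\mu_jv\,\big(u_1G_j(\mu_ju_3u_2)+u_2G_j(\mu_ju_3u_1)\big)\,dV_j,\label{third}
\end{gather}
where $y_j=G_j(\mu_jvu_3)$. Since $\int_\Sigma f_1\,\p_\nu y_j\,dS_j=-\int\mu_jvu_3u_1\,dV_j$, it follows from \eqref{second} that
\begin{equation}\label{ydata}
\p_\nu y_1\,dS_1=\p_\nu y_2\,dS_2\qquad\text{on }\Sigma .
\end{equation}

\begin{lemma}\label{extend}
Let two operators with smooth coefficients have the same data \eqref{first}. If a gauge between them fixes a nonempty open set $\Gamma\subset\Sigma$, then it satisfies \eqref{bc}.
\end{lemma}

\begin{proof}
By \eqref{neumann} and \eqref{first}, the solutions $\lambda c\,\Phi^*v^2_h$ and $v^1_h$ have the same Cauchy data on $\Gamma$, so they coincide. Comparing their boundary values for all $h$ gives $\Phi=\id$ and $\lambda c=1$ on $\Xi$. Now $c\,\Phi^*u^2_f$ and $u^1_f$ have the same Cauchy data on $\Xi$ for every $f\in C_c^\infty(\Sigma)$. They coincide as well, which gives $\Phi=\id$ and $c=1$ on $\Sigma$.
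\end{proof}

\subsection{A nonlinearity that is not flat on the input set}
Assume (A). Along $\Sigma$ we can write $N_1=t^{m_0}N^\flat(x',z)+O(t^{m_0+1})$, where $N^\flat(x_0,\cdot)\not\equiv0$ at some $x_0\in\Sigma$. Since $N^\flat=O(z^2)$ is holomorphic in $z$, we have $\p_z^2N^\flat(x_0,s)\ne0$ for all small $s>0$. Choose $f_0$ with $f_0(x_0)=1$. Then $\mu_1$ does not vanish to infinite order on $\Sigma$ for these $s$.

\begin{proposition}\label{PA}
For every small $s>0$, the DN maps of $L^s_1$ and $L^s_2$ are proportional at all points of $\Sigma$.
\end{proposition}

\begin{proof}
By Lemmas \ref{criterion} and \ref{extend}, it suffices to prove proportionality on some nonempty open subset of $\Sigma$.

\textbf{Step 1: The boundary metrics.} Let $m$ be the largest integer such that both $\mu_j$ are $O(t^m)$ along $\Sigma$. Let $\Sigma_0$ be the nonempty open set where their coefficients of $t^m$ are not both zero, and fix $x\in\Sigma_0$. By Lemma \ref{runge} and \eqref{first}, we can choose $h$ with $\p_\nu v^j_h(x)\ne0$ for both $j$. Apply Lemma \ref{scaling} to \eqref{second}. The limit for the $j$th operator is the coefficient of $t^m$ in $\mu_j$ at $x$, multiplied by a nonzero constant and by
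\[
\int|\xi|_j^{-m-2}\,\widehat\varphi(\xi)\widehat\psi(-\xi)\,d\xi ,
\]
where $|\cdot|_j$ is the norm of the $j$th boundary metric at $x$. The two limits agree for all admissible $\varphi,\psi$. Hence both coefficients are nonzero, and the two norms are proportional.

We may therefore change $x'$ linearly, and rescale $t$ on each manifold, so that $g_j(x)=\sigma_j^2(|dx'|^2+dt^2)$ with constants $\sigma_j>0$. Both operators then have the Euclidean Poisson operator $P_0$ as their limit. Their limiting Green operators are positive multiples of the Euclidean one, which we denote by $G_0$.

\textbf{Step 2: The choice of test functions.} Below, $O_i$ denotes a smooth function vanishing to order at least $i$ at $x$. We have $\mu_j=\gamma_jt^m+O_{m+1}$ with $\gamma_j\ne0$. Let $f_3\in C_c^\infty(\Sigma\setminus\{x\})$, so that $u_3=n_jt+O_2$, where $n_j$ is a fixed nonzero multiple of $\Lambda_jf_3(x)$.

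Let $p(x')$ be a homogeneous harmonic polynomial of degree $d\ge0$. By Lemma \ref{runge}, choose $h$ so that the common density $-\Lambda_jh$ equals $(p+O_{d+1})\,dx'$. The lowest Taylor term of a solution is harmonic for the frozen metric, and is determined by its Cauchy data. Hence
\[
v^j_h=\sigma_j^{2-n}\,t\,p+O_{d+2}.
\]
By Lemma \ref{runge}, \eqref{first} and \eqref{ydata}, there is $h'\in C_c^\infty(\Xi)$ such that the Neumann data of $z_j=y_j-v^j_{h'}$ vanish to order $m+d+4$ at $x$ for both $j$. Moreover, $z_j=0$ on $\Sigma$ and $L^s_jz_j=\mu_jv^j_hu_3$. Comparison of Taylor terms gives
\[
z_j=-\frac{\sigma_j^{4-n}\gamma_jn_j}{(m+3)(m+4)}\,t^{m+4}p+O_{m+d+5}.
\]
Add \eqref{second}, taken with $h'$ in place of $h$, to \eqref{third}. We find that
\begin{equation}\label{combined}
\int(r_jvu_3-\mu_jz_j)\,u_1u_2\,dV_j-\int\mu_jv\,\big(u_1G_j(\mu_ju_3u_2)+u_2G_j(\mu_ju_3u_1)\big)\,dV_j
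\end{equation}
is independent of $j$. Take $u_1=u_\ve$ and $u_2=u'_\ve$ from Lemma \ref{scaling}, with $J$ large in terms of $m$, $d$ and $n$. All terms of \eqref{combined} that do not contain $r_j$ are $O(\ve^{n+2m+d+4})$.

\textbf{Step 3: The leading term.} Suppose first that $r_1$ and $r_2$ are not both $O(t^{2m+2})$ along $\Sigma_0$. Let $m'<2m+2$ be the largest integer such that both are $O(t^{m'})$ there. Restrict $x$ to the open set where their coefficients of $t^{m'}$ are not both zero. Take $p=1$ and $\varphi=\psi\ne0$, divide \eqref{combined} by $\ve^{n+m'+2}$, and let $\ve\to0$. The result is a nontrivial linear relation between $n_1$ and $n_2$, with coefficients independent of $f_3$, as required.

In the remaining case, divide \eqref{combined} by $\ve^{n+2m+d+4}$. In the limit,
\begin{equation}\label{XY}
n_1(\alpha_1X+\beta_1Y)=n_2(\alpha_2X+\beta_2Y),
\end{equation}
where
\begin{align*}
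X&=\int t^{2m+4}p\,P_0\varphi\,P_0\psi\,dx'dt,\\
Y&=\int t^{m+1}p\,\big(P_0\varphi\,G_0(t^{m+1}P_0\psi)+P_0\psi\,G_0(t^{m+1}P_0\varphi)\big)\,dx'dt .
\end{align*}
The constants $\alpha_j,\beta_j$ do not depend on $f_3$, $d$, $p$, $\varphi$ or $\psi$, and $\beta_j$ is a nonzero multiple of $\gamma_j^2$. We show next that $Y$ is not a constant multiple of $X$, as a function of $(p,\varphi,\psi)$. Then \eqref{XY} gives $\beta_1n_1=\beta_2n_2$, which finishes the proof.

\textbf{Step 4: The independence of $X$ and $Y$.} Let $\xi,\eta$ be the Fourier variables of $\varphi,\psi$, and put $a=|\xi|$, $b=|\eta|$. The decaying solution of $(-\p_t^2+b^2)w=t^{m+1}e^{-bt}$ with $w(0)=0$ is $\chi_b(t)e^{-bt}$, where
\[
\chi_b(0)=0,\qquad\chi_b'(t)=\sum_{i=0}^{m+1}(2b)^{-i-1}\p_t^i\,t^{m+1}.
\]
Hence, for any constant $\kappa$, the quantity $Y-\kappa X$ is a fixed nonzero multiple of
\begin{equation}\label{fourier}
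\int p(x')\iint e^{ix'\cdot(\xi+\eta)}Z(a,b)\,\widehat\varphi(\xi)\widehat\psi(\eta)\,d\xi\,d\eta\,dx',
\end{equation}
with
\[
Z(a,b)=\int_0^\infty\Big(t^{m+1}\big(\chi_a(t)+\chi_b(t)\big)-\kappa t^{2m+4}\Big)e^{-(a+b)t}\,dt .
\]
The function $Z$ is rational and homogeneous of degree $-2m-5$. It is not identically zero, because $Z(1,b)\to+\infty$ as $b\to0$. Its singularities at $a=0$ and $b=0$ cause no difficulty, since $\widehat\varphi$ and $\widehat\psi$ vanish to order $2J$ at the origin.

Let $d\geq0$ be the exact order of vanishing of $Z$ on $\{a=b>0\}$. Take $p=\operatorname{Re}(x_1+ix_2)^d$, which is possible since $n-1\ge2$. The $x'$ integration in \eqref{fourier} applies $p(\p_\eta)$ at $\eta=-\xi$, up to a nonzero constant. All $d$ derivatives must fall on the factor $(a-b)^d$ of $Z$. So \eqref{fourier} is a nonzero multiple of
\[
\int p(\xi)\,|\xi|^{-2m-5-2d}\,\widehat\varphi(\xi)\widehat\psi(-\xi)\,d\xi ,
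\]
and this does not vanish for all admissible $\varphi,\psi$.
\end{proof}

\subsection{A nonlinearity in the interior}\label{S43}
Assume (B). In this subsection we shrink $\Sigma$ and $\Xi$ so that their closures are disjoint, and we choose $f_0$ supported in the smaller set $\Sigma$. For small $s>0$, the operator $L^s_j$ is positive and $U_j>0$ on $K_j$. By regularity for transmission problems, $U_j$ is smooth up to $\p K_j$ from each side. Thus $\mu_j$ is a smooth positive multiple of $q_j$, and $r_j=\gamma_j\mu_j$ with $\gamma_j\in C^\infty(K_j)$.

\begin{proposition}\label{PB}
For every small $s>0$, the DN maps of $L^s_1$ and $L^s_2$ are proportional at all points of this smaller set $\Sigma$.
\end{proposition}

\begin{proof}
We use the notation of Subsection \ref{S33}.

\textbf{Step 1: The interior DN maps.} By \eqref{second}, Theorem \ref{T2} applies and gives $\Phi$, $c$ and $\tau$. Identify $S_1$ and $S_2$ by $\Phi$, and call the common hypersurface $S$. Choose a smooth $\widetilde c>0$ on $M_2$ which equals $c$ on $S$, $1$ on $\Sigma$ and $1/\tau$ on $\Xi$. Replace the second equation by the one that is carried to it by $(\id,\widetilde c,\tau)$, in the sense of \eqref{gauge} and \eqref{Ngauge}. This multiplies $u^2_f$ by $\widetilde c$ and $v^2_h$ by $\tau\widetilde c$. It preserves the measurements, the form of $\mu_2$ and $r_2$, and the assertion to be proved.

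After this change, $u^1_f=u^2_f$ and $v^1_h=v^2_h$ on $S$, and the operators on $K_1$ and $K_2$ are related by a gauge fixing $S$. By \eqref{neumann},
\begin{equation}\label{inner}
\Lambda^i_2=\lambda'\Lambda^i_1+\beta
\end{equation}
for a constant $\lambda'>0$ and a smooth density $\beta$ on $S$. By \eqref{second} and the density of traces, the form
\[
\omega(a,b,d)=\int_{K_j}\mu_j\,P_ja\,P_jb\,P_jd\,dV_j,\qquad a,b,d\in C(S),
\]
is independent of $j$.

\textbf{Step 2: The Green functions on $S$.} Fix $x\in S$. Choose traces $a_l$ of solutions generated on $\Sigma$ such that \eqref{delta} holds on $K_1$. Then it holds on $K_2$ as well. Indeed, $\omega(a_l,a_l,b)\to b(x)$ for all $b\in C(S)$. Taking $b=1$ shows that the measures $\mu_2(P_2a_l)^2dV_2$ have bounded mass. Taking $b\ge0$ with a zero only at $x$ shows that every weak limit is supported at $x$, and so equals $\delta_x$.

In \eqref{third}, let $u_1=u_2$ have trace $a_l$, and let $a$ and $b$ be the traces of $u_3$ and $v$. The functions $\mu_j^{1/2}P_ja_l$ tend weakly to zero in $L^2$, and $G_j$ is compact. Hence the second integral in \eqref{third} tends to zero. The limit of the first gives
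\[
y_1-y_2=(\gamma_1-\gamma_2)\,ab\qquad\text{on }S.
\]
Integrate against a smooth density $\psi$ and use \eqref{layer}. By the density of traces,
\begin{equation}\label{SS}
\omega\big(a,b,(\Sc_1-\Sc_2)\psi\big)=\int_S(\gamma_1-\gamma_2)\,ab\,\psi\qquad\text{for all }a,b\in C(S).
\end{equation}
Take $a=b=\chi(x')\cos(lx_1)$, where $\chi$ is a cutoff in a coordinate chart of $S$. As $l\to\infty$, the functions $P_1a$ stay bounded and tend to zero in $K_1^\circ$, so the left side tends to zero. The right side tends to $\frac12\int_S(\gamma_1-\gamma_2)\chi^2\psi$. Thus $\gamma_1=\gamma_2$ on $S$. Now take $a=(\Sc_1-\Sc_2)\psi$ and $b=1$ in \eqref{SS}. We obtain $\int\mu_1(P_1a)^2\,P_11\,dV_1=0$, and so $a=0$. Therefore $\Sc_1=\Sc_2$, that is,
\begin{equation}\label{sum}
\Lambda^i_1+\Lambda^e_1=\Lambda^i_2+\Lambda^e_2 .
\end{equation}

\textbf{Step 3: The exteriors.} For each $j$, the operators $\Lambda^i_j$ and $\Lambda^e_j$ have the same principal symbol. So \eqref{inner} and \eqref{sum} give $\lambda'=1$ and $\Lambda^e_2=\Lambda^e_1-\beta$. Apply Lemma \ref{criterion}(a) on the manifolds $E_j$, with $\Gamma=S$. It gives a gauge $(\Phi_e,c_e,1)$ which fixes $S$ and satisfies $\p_\nu c_e\,dS_1=\beta$ there.

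Let $f\in C_c^\infty(\Sigma)$, and let $a$ be the common trace of the $u^j_f$ on $S$. These solutions are $C^1$ across $S$, so their Neumann data on $S$, taken from $E_j$, are $-\Lambda^i_ja$. By \eqref{neumann} and \eqref{inner}, the Neumann data of $c_e\Phi_e^*u^2_f$ are $-\Lambda^i_2a+\beta a=-\Lambda^i_1a$. Thus $c_e\Phi_e^*u^2_f$ and $u^1_f$ have the same Cauchy data on $S$, and they coincide on $E_1$. Their boundary values on $\p M_1$ show that the gauge fixes $\Sigma$. Another application of \eqref{neumann} proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{S44}
By Propositions \ref{PA} and \ref{PB}, the DN maps of $L^s_1$ and $L^s_2$ are proportional at all points of a fixed input set, for every small $s>0$. As $s\to0$ the potentials converge uniformly, and so do the Neumann data for each fixed boundary value. Linear dependence of two functionals is expressed by the vanishing of $2\times2$ determinants, so it passes to the limit. Lemma \ref{criterion}(b) now gives a gauge between $L_1$ and $L_2$ which fixes a nonempty open subset of $\Sigma$. By Lemma \ref{extend}, applied at $s=0$ with the original sets $\Sigma$ and $\Xi$, this gauge satisfies \eqref{bc}.

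Use the gauge to transfer the second equation to $M_1$. This does not change its DN map, so we may assume that $M_1=M_2$ and $L_1=L_2$. It remains to prove that $N_1=N_2$. Put $W_k=\p_z^k(N_1-N_2)(\cdot,0)$, and suppose that $W_i=0$ for all $i<k$, where $k\ge2$. Then the derivatives of order less than $k$ of the two solution maps agree at zero. The $k$th linearization of $\Nc_1=\Nc_2$ therefore gives
\begin{equation}\label{taylor}
\int_{M_1}W_k\,v_h\,u_{f_1}\cdots u_{f_k}\,dV=0
\end{equation}
for all $h\in C_c^\infty(\Xi)$ and $f_i\in C_c^\infty(\Sigma)$. By Theorem \ref{cfku}(ii), $W_kv_hu_{f_3}\cdots u_{f_k}=0$ almost everywhere, and hence $W_k=0$. Induction and holomorphy in $z$ give $N_1=N_2$, which is \eqref{Ngauge}.\qed

\subsection{Proof of Theorem \ref{Tbih}}
Let $L_j=-\Delta_{g_j}$. The linearization of \eqref{bih} at zero has the solution $u^j_f$ for the data $(f,0)$, and the solution $G_ju^j_f$ for the data $(0,f)$. Pair the $k$th linearization of $\p_\nu\Delta_gU\,dS$ with $h\in C_c^\infty(\Xi)$. Green's formula shows that
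\[
\int_{M_j}q_j\,v^j_h\,w_1\cdots w_k\,dV_j
\]
is independent of $j$, where the $w_i$ are linearized solutions with prescribed Navier data. Fix nonzero $h\ge0$ and $f_0\ge0$, and take $w_4=\dots=w_k=u^j_{f_0}$. Theorem \ref{T1} applies to the weights $\mu_j=q_jv^j_h(u^j_{f_0})^{k-3}$. It gives a gauge fixing $\Sigma$, with $\Phi^*(\mu_2dV_2)=c^3\mu_1dV_1$.

Now take $w_3=G_ju^j_{f_0}$, and keep $w_1,w_2$ harmonic. Theorem \ref{cfku}(ii) gives
\[
G_1u^1_{f_0}=c\,\Phi^*(G_2u^2_{f_0})\qquad\text{on the open set }\{\mu_1\ne0\}.
\]
Insert this in \eqref{gauge} and use $u^1_{f_0}=c\,\Phi^*u^2_{f_0}>0$. We obtain $\Phi^*dV_2=\lambda c^2dV_1$ on that set. On the other hand, $\Phi^*dV_2=(\lambda c^2)^{n/(n-2)}dV_1$, so $\lambda c^2=1$ there. Taking $w=1$ in \eqref{gauge} shows that $c$ is harmonic, and so $c$ is constant on $M_1$. Since $c=1$ on $\Sigma$, we conclude that $c=\lambda=1$ and that $\Phi$ is an isometry.

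The first linearization of $\p_\nu U\,dS$ supplies the data \eqref{first}, so $\Phi=\id$ on $\Xi$ by Lemma \ref{extend}. After pulling back by $\Phi$, the higher linearizations with data $(f_i,0)$ give \eqref{taylor} successively in every order. As in Subsection \ref{S44}, the two nonlinearities agree.\qed

\end{document}
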